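\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rE}{\mathrm{E}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Factor theorems for the Thurston boundary]{Topological factor theorems
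for mapping class groups and their normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K20, 37B05, 46L55, 20F65}
\keywords{Mapping class groups, Thurston boundary, prime actions, Dani's factor
theorem, reduced crossed products, intermediate $\rC^*$-subalgebras}

\begin{abstract}
We prove the analogue of the Zimmer--Dani topological factor theorem for mapping
class groups. For a surface of complexity at least two, every continuous
equivariant map from the Thurston boundary to a Hausdorff space is injective or
constant. Equivariance under any infinite normal subgroup is enough, even a free
one. We also prove a noncommutative version: an invariant unital
$\rC^*$-subalgebra of the boundary crossed product either has scalar expectation
or contains all continuous functions. When the acting group has the
approximation property, for instance in genus at most two, its reduced
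$\rC^*$-algebra is therefore a maximal subalgebra of the crossed product.
\end{abstract}

\maketitle

\section{Introduction}

Margulis's factor theorem describes the measurable quotients of the action of an
irreducible higher-rank lattice on a flag manifold: they are again flag
manifolds \cite[Chapter~IV]{Ma91}. Margulis asked whether continuous quotients
are equally rigid. Zimmer answered the question for
$\SL_n(\Z)\curvearrowright\mathbb P^{n-1}(\R)$, $n\geq3$, by showing that this
action is \emph{prime}, meaning that every continuous equivariant map to a
Hausdorff space is injective or constant \cite{Zi81}. Dani then treated all
irreducible higher-rank lattices \cite{Da84}. The statement fails for
$\SL_2(\Z)$ \cite{Sp81}.

The same question can be asked about the operator algebras lying between a group
algebra and a boundary crossed product. Boutonnet and Houdayer proved a von
Neumann algebraic form of Margulis's theorem \cite{BH23}. Houdayer and Le Bars
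proved a $\rC^*$-algebraic form of Dani's theorem for irreducible lattices in
products of rank-one groups \cite{HLB26}.

In this paper we answer Margulis's question for the mapping class group acting on
the Thurston boundary of Teichm\"uller space, and we prove a $\rC^*$-algebraic
version of the answer. For the torus this action is
$\SL_2(\Z)\curvearrowright\mathbb P^1(\R)$. For larger surfaces there is no
ambient Lie group, normal subgroups are plentiful, and the measurable factor
theorem is false (Remark~\ref{rem:measurable}). The topological factor theorem
holds nevertheless.

Let $S$ be a connected oriented surface of genus $\mathsf g$ with $\mathsf n$
punctures, and assume that its complexity $\xi=3\mathsf g-3+\mathsf n$ is at
least $2$. Let $X=\PML(S)$ be the space of projective measured laminations, a
sphere of dimension $2\xi-1$. Let $G$ be the image in $\operatorname{Homeo}(X)$
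of the orientation-preserving mapping class group $\Mod(S)$. The kernel of
$\Mod(S)\to G$ has order two if $(\mathsf g,\mathsf n)$ is $(1,2)$ or $(2,0)$,
and is trivial otherwise. We consider subgroups $\Gamma<G$ with the following
property.
\begin{enumerate}
\item[(N)] $\Gamma\neq\{1\}$, and every Dehn twist has a positive power that
normalizes $\Gamma$.
\end{enumerate}
Every nontrivial normal subgroup of a finite-index subgroup of $G$ satisfies (N).

\begin{maintheorem}\label{thm:prime}
Let $\Gamma<G$ satisfy {\rm (N)}. Then every continuous $\Gamma$-equivariant map
from $X$ to a Hausdorff $\Gamma$-space is injective or constant.
\end{maintheorem}

To our knowledge this is new already for $\Gamma=G$. It also applies to the
Torelli group, to the terms of the Johnson filtration, to point-pushing
subgroups, and to the free, purely pseudo-Anosov normal subgroups of Dahmani,
Guirardel and Osin \cite{DGO17}. It implies that Thurston's compactification has
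no proper equivariant quotient compactification other than the one-point
compactification (Corollary~\ref{cor:compactification}).

Write $u_t$, $t\in G$, for the canonical unitaries of $\rC(X)\rtimes_rG$, and
$\rE$ for the canonical expectation onto $\rC(X)$. The functions $\rE(du_t^*)$
are the Fourier coefficients of an element $d$.

\begin{maintheorem}\label{thm:nc}
Let $\Gamma<G$ satisfy {\rm (N)}, and let $\mathcal D\subset\rC(X)\rtimes_rG$ be
a $\rC^*$-subalgebra containing $1$ such that
$u_\gamma\mathcal Du_\gamma^*=\mathcal D$ for all $\gamma\in\Gamma$. Then
\[
\rE(\mathcal D)=\C1\qquad\text{or}\qquad\rC(X)\subset\mathcal D.
\]
\end{maintheorem}

Let $\mathcal F_\Gamma\subset\rC(X)\rtimes_r\Gamma$ be the set of elements all of
whose Fourier coefficients are constant functions.

\begin{maincorollary}\label{cor:intermediate}
Let $\Gamma<G$ satisfy {\rm (N)}.
\begin{enumerate}[\rm (i)]
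\item $\mathcal F_\Gamma$ is the largest $\rC^*$-algebra $\mathcal D$ such that
$\rC^*_\lambda(\Gamma)\subset\mathcal D\subsetneq\rC(X)\rtimes_r\Gamma$.
\item If $\Gamma$ has the Haagerup--Kraus approximation property {\rm (AP)}, then
no $\rC^*$-algebra lies strictly between $\rC^*_\lambda(\Gamma)$ and
$\rC(X)\rtimes_r\Gamma$.
\end{enumerate}
\end{maincorollary}

Part (ii) covers every such $\Gamma$ when $\mathsf g\leq2$, as well as free groups
and point-pushing subgroups in any genus. The approximation property is used only
to identify $\mathcal F_\Gamma$ with $\rC^*_\lambda(\Gamma)$. We do not prove this
last equality for $\Gamma=G$ in genus at least three.

\subsection*{Relation to earlier work on intermediate subalgebras}
Amrutam, Glasner and Glasner ask to what extent intermediate algebras arise from
dynamical factors and from ideals \cite[Question~1.1]{AGG24}. They call a crossed
product \emph{almost reflecting} if $\rE$ preserves each intermediate algebra.
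Theorem~\ref{thm:nc} shows that $\rC(X)\rtimes_r\Gamma$ is almost reflecting.
Earlier results of this kind concern nonfaithful actions \cite{Am21}, uniformly
rigid actions \cite{AGG24}, and products of rank-one boundaries \cite{HLB26}. In
all three cases one averages, following Powers \cite{Po75}, over group elements
that act almost trivially on the space or on a quotient of it. No such elements
are available here, since $G$ is discrete in $\operatorname{Homeo}(X)$ and the
action is prime. Suzuki constructed Cantor systems with no intermediate algebras
by a Baire category argument \cite{Su17b}. His general correspondence \cite{Su20}
requires a free action on the base, whereas our base is a point.

From \cite[Lemma~4.2]{HLB26} we take the following technique. One conjugates an
element $d$ so that $\rE(d)$ degenerates to a nonconstant slice of itself while
the other Fourier coefficients disappear, and then applies a commutative factor
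theorem to the slice. In our situation the slices need not be continuous, so we
construct them in the enveloping von Neumann algebra.

\subsection*{Idea of the proof}
Two disjoint curves $a,b$ span an arc in $X$, which plays the role of a projective
line. Large powers of $U=T_a^pT_b^q$ send most of $X$ towards this arc, and the
limit of a point $x$ remembers the ratio $i(x,a)/i(x,b)$. Varying $p/q$ slides the
limit along the arc. Thus a continuous equivariant map that identifies two points
with different ratios is constant on the arc. A connectivity argument passes from
one arc to all the others.

The group $\Gamma$ may contain no multitwist, so we use the elements $U^kgU^{-k}$
with $g\in\Gamma$. Their limit still remembers the ratio provided that the
$2\times2$ matrix of intersection numbers between $a,b$ and $ga,gb$ is invertible.
For the obvious choices of $g$ this matrix has rank one to leading order. The main
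geometric step is an exact computation of its determinant for suitable commutators
(Proposition~\ref{prop:element}).

For Theorem~\ref{thm:nc} we compose two such limits, associated with two different
arcs. The resulting sequence converges at every point of $X$, and it moves points
into sets that are displaced by any given nontrivial mapping class. Along this
sequence the conjugates of $d\in\mathcal D$ converge weakly to a Borel function.
If $\rE(d)$ is not constant, we can arrange that the translates of this function
separate points. They then generate all bounded Borel functions, and the
Hahn--Banach theorem gives $\rC(X)\subset\mathcal D$.

\subsection*{AI statement}
This paper, including its proofs, was written by an AI system. It has not been
refereed.

\tableofcontents

\section{Twists and edges in the Thurston boundary}

This section collects the surface geometry that we need. The group $\Gamma$ plays
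no role in it.

\subsection{Measured laminations}

A \emph{curve} is the isotopy class of an essential nonperipheral simple closed
curve, and $T_c$ is the Dehn twist about $c$. Let $\ML$ be the space of compactly
supported measured laminations, with intersection form $i$. When the scale is
irrelevant, we use one letter for a nonzero lamination and for its class in $X$.
We say that $x$ \emph{crosses} $y$ if $i(x,y)>0$. For a curve $c$, put
$Z(c)=\{x\in X\mid i(x,c)=0\}$.

We use the following classical facts. For (F1) and (F2) see
\cite{FLP12,FM12,Iv92}. Fact (F3) is \cite[Proposition~3.4]{FM12}, extended from
curves to laminations by continuity.

\begin{enumerate}
\item[(F1)] The form $i$ is continuous, symmetric, $G$-invariant, homogeneous in
each variable, and linear in the weights of a multicurve. Curves are dense in $X$.
There is a finite set of curves whose intersection numbers determine every element
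of $\ML$. The curve graph is connected. If every curve crosses some member of a
given finite set of curves, then this set has finite stabilizer in $G$.

\item[(F2)] A pseudo-Anosov element $h$ has two fixed points $\lambda^\pm\in X$,
and $h^k\to\lambda^+$ uniformly on compact subsets of $X\setminus\{\lambda^-\}$.
The points $\lambda^\pm$ are not multicurves, and each of them crosses every other
point of $X$. Attracting points of pseudo-Anosov elements are dense in $X$.

\item[(F3)] For a curve $c$, for $x,y\in\ML$ and for $k\in\Z$,
\[
\bigl|\,i(T_c^kx,y)-|k|\,i(x,c)\,i(y,c)\bigr|\leq i(x,y).
\]
\end{enumerate}
In particular,
\begin{equation}\label{eq:exact}
i(T_c^kx,y)=|k|\,i(x,c)\,i(y,c)\qquad\text{whenever }i(x,y)=0.
\end{equation}

We also use Dehn--Thurston coordinates \cite{PH92,Pe06}. The last assertion below
follows from Penner's piecewise linear formulas for a change of pants
decomposition.

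\begin{enumerate}
\item[(F4)] A pants decomposition $c_1,\ldots,c_\xi$ gives homogeneous coordinates
$(m_j,\tau_j)_{j\leq\xi}$, which identify $\ML$ homeomorphically with
$(\R_{\geq0}\times\R)^\xi$ modulo the relations $(0,\tau_j)\sim(0,-\tau_j)$. One
has $m_j=i(\,\cdot\,,c_j)$, and $\sum_jw_jc_j$ has coordinates $(0,w_j)_j$. The
twist $T_{c_j}$ replaces $\tau_j$ by $\tau_j+m_j$ and preserves the other
coordinates. For every curve $d$, the function $i(\,\cdot\,,d)$ is linear on each
cell of a finite arrangement of linear hyperplanes.
\end{enumerate}
Let $a,b$ be distinct disjoint curves and let $p,q\in\Z$. By (F4),
\begin{equation}\label{eq:limit}
\frac1{|k|}(T_a^pT_b^q)^kx\longrightarrow|p|\,i(x,a)\,a+|q|\,i(x,b)\,b
\qquad(|k|\to\infty),
\end{equation}
uniformly on compact subsets of $\ML$. In particular, $T_a^k\to a$ uniformly on
compact subsets of $X\setminus Z(a)$. The set $Z(a)$ is fixed pointwise by $T_a$.

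\subsection{Intersection numbers under long twists}

The error term in (F3) is too large for our purposes. The next lemma removes it.

\begin{lemma}\label{lem:twist}
Let $b,c$ be curves that cross, and put $b_k=T_c^kb$.
\begin{enumerate}[\rm (i)]
\item Let $L\subset X\setminus Z(c)$ be compact. There is $k_0$ such that
\[
i(z,b_{k+n})=i(z,b_k)+n\,i(b,c)\,i(z,c)
\]
for all $k\geq k_0$, all $n\geq0$, and all $z\in\ML$ whose class lies in $L$.
\item Let $y,z\in\ML$ be distinct, and suppose that they cross every curve of some
pants decomposition containing $c$. Suppose that $i(y,d)=i(z,d)$ for every curve
$d\in Z(c)$. Then $i(y,b_k)\neq i(z,b_k)$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a pants decomposition with $c_1=c$, which in case (ii) is the given one. Fix
an index $j$ and a curve $d$, and let $M$ denote the largest absolute value of the
coordinates other than $\tau_j$. If $C$ is large enough, each hyperplane of the
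arrangement in (F4) either contains the $\tau_j$-axis or misses the region
\[
m_j>0,\qquad\tau_j\leq-CM.
\]
On this region $i(\,\cdot\,,d)$ is therefore affine in $\tau_j$ when the other
coordinates are fixed. Since $T_{c_j}^{-k}$ lowers $\tau_j$ by $km_j$, fact (F3)
shows that the slope is $-i(c_j,d)$. If $i(c_j,d)=0$, then $i(\,\cdot\,,d)$ is also
periodic in $\tau_j$, so it does not depend on $\tau_j$ at all where $m_j>0$.

For (i), take $j=1$ and $d=b$. By compactness and homogeneity, there is $k_0$ such
that $T_c^{-k}z$ lies in the above region for all $k\geq k_0$ and all $z$ with
class in $L$. Since $i(z,b_k)=i(T_c^{-k}z,b)$, the formula follows.

For (ii), note that $y$ and $z$ have the same coordinates $m_j$, all positive. Let
$j\neq1$, and choose a curve $d$ that crosses $c_j$ and no other pants curve. For
these values of $m_1,\ldots,m_\xi$, the function $i(\,\cdot\,,d)$ depends only on
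$\tau_j$, and it is strictly monotone near $-\infty$. Since $T_{c_j}^kd\in Z(c)$,
it takes the same value at $T_{c_j}^{-k}y$ and $T_{c_j}^{-k}z$ for all $k$. Hence
$\tau_j(y)=\tau_j(z)$. Thus $y$ and $z$ differ exactly in the coordinate $\tau_1$,
and for large $k$,
\[
i(y,b_k)-i(z,b_k)=-i(b,c)\bigl(\tau_1(y)-\tau_1(z)\bigr)\neq0.\qedhere
\]
\end{proof}

\subsection{Edges}

An \emph{edge} is a pair $e=(a,b)$ of distinct disjoint curves. Put
\[
Z_e=Z(a)\cap Z(b),\qquad X_e^+=X\setminus\bigl(Z(a)\cup Z(b)\bigr).
\]
Define continuous maps $\iota_e:[0,\infty]\to X$ and
$r_e:X\setminus Z_e\to[0,\infty]$ by
\[
\iota_e(r)=ra+b,\qquad\iota_e(\infty)=a,\qquad r_e(x)=\frac{i(x,a)}{i(x,b)}.
\]
The map $\iota_e$ is a homeomorphism onto an arc $I_e\subset Z_e$. For a second
edge $e'=(a',b')$, put
\[
\delta(e,e')=i(a,a')\,i(b,b')-i(a,b')\,i(b,a').
\]
We say that $e$ and $e'$ are \emph{linked} if $\delta(e,e')\neq0$. This relation is
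symmetric and does not depend on the order of the curves in either edge. It holds
exactly when $I_{e'}\cap Z_e=\varnothing$ and $r_e$ is injective on $I_{e'}$.

\begin{lemma}\label{lem:local}
Let $x,y\in X$ be distinct and let $O\subset X$ be nonempty and open. There is an
edge $e$ such that $I_e\subset O$, $x,y\in X_e^+$, and $r_e(x)\neq r_e(y)$.
Consequently, the fixed set of every $t\in G\setminus\{1\}$ has empty interior.
\end{lemma}

\begin{proof}
By (F1), there is a finite connected subgraph $\Sigma$ of the curve graph such that
the intersection numbers with its vertices determine measured laminations. Every
translate of $\Sigma$ has the same property. Choose a pseudo-Anosov element $h$
with attracting point in $O\setminus\{x,y\}$. This point crosses $x$ and $y$. By
(F2), for large $k$ the arcs of all edges of $h^k\Sigma$ lie in $O$ and consist of
points that cross $x$ and $y$. Fix representatives of $x$ and $y$ in $\ML$. They
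are not proportional, so $c\mapsto i(x,c)/i(y,c)$ is not constant on the vertices
of $h^k\Sigma$. It therefore takes different values at the two ends of some edge
$e$, and this edge is as required.

Suppose that $t$ fixes $O$ pointwise and that $tx\neq x$ for some $x$. Apply the
first assertion with $y=tx$. Then $t$ fixes both curves of $e$, so
$r_e(tx)=r_e(x)$, a contradiction.
\end{proof}

Given finitely many curves in one component of $S\setminus a$, all distinct from
$a$, some curve in that component crosses all of them. In particular, for every
edge $(a,b)$ there is a curve in $Z(a)$ that crosses $b$.

\begin{lemma}\label{lem:connected}
Any two edges are joined by a finite sequence of edges in which consecutive terms
are linked.
\end{lemma}

\begin{proof}
Since the curve graph is connected, it is enough to join two edges of the form
$(a,b)$ and $(a,c)$. Suppose first that $b$ and $c$ lie in the same component of
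$S\setminus a$. Choose a curve $a'$ in that component crossing $b$ and $c$, and
then a curve $b'\in Z(a')$ crossing $a$. Then $e'=(a',b')$ is an edge, and
\[
\delta\bigl((a,b),e'\bigr)=-i(a,b')\,i(b,a')\neq0.
\]
In the same way, $(a,c)$ is linked to $e'$.

If $b$ and $c$ lie in different components, then $(b,c)$ is an edge. The curves
$a,c$ lie in one component of $S\setminus b$, and $a,b$ lie in one component of
$S\setminus c$. By the first case, both $(a,b)$ and $(a,c)$ are joined to $(b,c)$.
\end{proof}

\section{The commutative factor theorem}

In this section and the next, $\Gamma<G$ is a subgroup satisfying (N). We prove
Theorem~\ref{thm:prime} in a form that allows discontinuous maps, as this is what
Theorem~\ref{thm:nc} requires.

\subsection{Linking an edge to one of its translates}

\begin{lemma}\label{lem:far}
Let $a$ and $c$ be disjoint curves. There is $h\in\Gamma$ such that $hc$ crosses
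every point of $Z(a)$.
\end{lemma}

\begin{proof}
Since $Z(a)$ is compact, the set $\Omega$ of points crossing every point of $Z(a)$
is open. Fix $h_0\in\Gamma\setminus\{1\}$. By (F2), there is a pseudo-Anosov fixed
point $\lambda$ with $h_0\lambda\neq\lambda$, and it satisfies $\lambda\in\Omega$
and $i(\lambda,h_0\lambda)>0$. Hence there is a curve $d\in\Omega$ that crosses
$h_0d$. As $c\in Z(a)$, the curve $d$ also crosses $c$. Thus $h_0T_d^{-k}c\to h_0d$,
and then $T_d^kh_0T_d^{-k}c\to d$ by \eqref{eq:limit}. Take $h=T_d^kh_0T_d^{-k}$,
where $k$ is large and $T_d^k$ normalizes $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:element}
For every edge $e$ there is $g\in\Gamma$ such that $gZ_e\subset X_e^+$ and
$\delta(e,ge)\neq0$.
\end{proposition}

\begin{proof}
Write $e=(a,b)$ and choose a curve $c\in Z(a)$ that crosses $b$. Let $h$ be given
by Lemma~\ref{lem:far} and put $c'=hc$. Choose $N\geq1$ such that $T_c^N$
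normalizes $\Gamma$. The powers of $T_{c'}$ converge to $c'$ uniformly on $Z(a)$,
and $c'$ crosses $a$ and $c$. We can therefore fix a positive multiple $n$ of $N$
such that, with $w=T_{c'}^n$, every point of $wZ(a)$ crosses $a$ and $c$. For
positive multiples $k$ of $N$, put
\[
g_k=T_c^{-k-n}\,w\,T_c^k=T_c^{-k}\bigl(T_c^{-n}hT_c^nh^{-1}\bigr)T_c^k\in\Gamma.
\]
We show that $g_k$ has both properties when $k$ is large.

Since $T_c$ fixes $a$, we have $g_kZ(a)=T_c^{-k-n}wZ(a)$, and every point of this
set crosses $a$. These sets converge uniformly to $c$, which crosses $b$. Hence
$g_kZ_e\subset g_kZ(a)\subset X_e^+$ for large $k$.

We turn to the determinant. Put $b_k=T_c^kb\in Z(a)$ and
\[
\alpha=i(a,c'),\qquad\beta_k=i(b_k,c'),\qquad\kappa=i(c,c').
\]
These numbers are positive. Applying $T_c^{k+n}$ to both edges gives
\begin{equation}\label{eq:det}
\delta(e,g_ke)=i(a,wa)\,i(b_{k+n},wb_k)-i(a,wb_k)\,i(b_{k+n},wa).
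\end{equation}
By \eqref{eq:exact},
\begin{gather*}
i(a,wa)=n\alpha^2,\qquad i(a,wb_k)=i(b_k,wa)=n\alpha\beta_k,\\
i(b_k,wb_k)=n\beta_k^2,\qquad i(c,wa)=n\alpha\kappa.
\end{gather*}
The compact set $L=wZ(a)$ does not depend on $k$, misses $Z(c)$, and contains $wa$
and all the curves $wb_k$. For large $k$, Lemma~\ref{lem:twist}(i) therefore gives
\begin{align*}
i(b_{k+n},wb_k)&=n\beta_k^2+n\,i(b,c)\,i(c,wb_k),\\
i(b_{k+n},wa)&=n\alpha\beta_k+n^2\,i(b,c)\,\alpha\kappa.
\end{align*}
Put $y=w^{-1}c$ and $z=n\kappa\,c'$ in $\ML$. Substituting in \eqref{eq:det}, we
obtain
\[
\delta(e,g_ke)=n^2\alpha^2\,i(b,c)\,\bigl(i(y,b_k)-i(z,b_k)\bigr).
\]

For every curve $d\in Z(c)$, equation \eqref{eq:exact} gives
$i(y,d)=n\kappa\,i(c',d)=i(z,d)$. This number is positive when $d$ belongs to a
pants decomposition containing $a$ and $c$, since then $d\in Z(a)$. Finally
$y\neq z$, because $i(y,c')=\kappa$ and $i(z,c')=0$. By Lemma~\ref{lem:twist}(ii),
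$\delta(e,g_ke)\neq0$ for all large $k$.
\end{proof}

\subsection{Collapsing the boundary onto an edge}

For each edge $e=(a,b)$, fix an element $g=g_e$ as in
Proposition~\ref{prop:element}. Then
\[
\mu_e=r_e\circ g\circ\iota_e:[0,\infty]\longrightarrow(0,\infty)
\]
is continuous and injective. For each rational $s>0$, fix positive integers $p,q$
with $p/q=s$ such that $T_a^p$ and $T_b^q$ normalize $\Gamma$. Put
\begin{equation}\label{eq:gamma}
U=T_a^pT_b^q,\qquad\gamma_k^{e,s}=U^kgU^{-k}\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:collapse}
As $k\to\infty$, the elements $\gamma_k^{e,s}$ converge pointwise to a map
$\Phi_{e,s}:X\to I_e$. On $X\setminus Z_e$ the convergence is locally uniform, and
\begin{equation}\label{eq:Phi}
\Phi_{e,s}(x)=\iota_e\bigl(s\,\mu_e(s\,r_e(x))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Define $\Pi(x)=x$ for $x\in Z_e$, and $\Pi(x)=\iota_e(s\,r_e(x))$ otherwise. By
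\eqref{eq:limit}, $U^k$ and $U^{-k}$ converge to $\Pi$ pointwise on $X$ and locally
uniformly on the open set $X\setminus Z_e$. This open set contains the compact set
$g\Pi(X)=gZ_e$. The assertions follow, with $\Phi_{e,s}=\Pi\circ g\circ\Pi$.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $x,y\in X\setminus Z_e$ satisfy $r_e(x)\neq r_e(y)$. Then
$\Phi_{e,s}(x)\neq\Phi_{e,s}(y)$ for every $s$. If $f$ is a nonconstant continuous
map from $I_e$ to a Hausdorff space, then there is a positive rational $s\neq1$
such that $f(\Phi_{e,s}(x))\neq f(\Phi_{e,s}(y))$.
\end{lemma}

\begin{proof}
For real $s>0$, put $A(s)=s\,\mu_e(s\,r_e(x))$ and $B(s)=s\,\mu_e(s\,r_e(y))$.
These continuous functions are nowhere equal, which proves the first assertion. We
may assume that $A<B$. Since $\mu_e$ has compact image in $(0,\infty)$, the
function $A$ maps onto $(0,\infty)$.

Put $F=f\circ\iota_e$ and suppose that the second assertion fails. By continuity,
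$F(A(s))=F(B(s))$ for every real $s>0$. Fix $r\in(0,\infty)$, and let $r_1$ be the
largest point of $[0,\infty]$ at which $F$ takes the value $F(r)$. If $r_1<\infty$,
then $r_1=A(s)$ for some $s$, and $B(s)$ is a larger such point. Hence
$r_1=\infty$. Thus $F(r)=F(\infty)$ for all $r\in(0,\infty)$, and $f$ is constant,
a contradiction.
\end{proof}

\subsection{Orbit closures of pairs}

\begin{proposition}\label{prop:separate}
Let $\phi$ be a map from $X$ to a Hausdorff space. Suppose that, for some edge
$e_0$, the map $\phi$ is continuous on a neighborhood of $I_{e_0}$ and is not
constant on $I_{e_0}$. Then the maps $\phi\circ\gamma$, $\gamma\in\Gamma$, separate
the points of $X$.
\end{proposition}

\begin{proof}
Let $x\neq y$, and let $\mathcal O\subset X\times X$ be the closure of the
$\Gamma$-orbit of $(x,y)$. Let $\mathcal E$ be the set of edges $e$ for which
$\mathcal O$ contains a pair $(x',y')$ of points of $X\setminus Z_e$ with
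$r_e(x')\neq r_e(y')$. By Lemma~\ref{lem:local}, $\mathcal E$ is nonempty.

For such $e$ and $(x',y')$, the pairs $(\Phi_{e,s}(x'),\Phi_{e,s}(y'))$ lie in
$\mathcal O$ by Lemma~\ref{lem:collapse}, and they consist of distinct points of
$I_e$ by Lemma~\ref{lem:sweep}. If $e'$ is linked to $e$, then $r_{e'}$ is defined
and injective on $I_e$, so $e'\in\mathcal E$. By Lemma~\ref{lem:connected},
$\mathcal E$ contains every edge.

In particular, $e_0\in\mathcal E$. Lemma~\ref{lem:sweep} now gives a pair in
$\mathcal O\cap(I_{e_0}\times I_{e_0})$ at whose two points $\phi$ takes different
values. The same holds for all nearby pairs, and one of these has the form
$(\gamma x,\gamma y)$.
\end{proof}

Observe that a nonconstant continuous map from $X$ to a Hausdorff space is
nonconstant on some arc $I_e$. Otherwise it would be constant on the set of curves,
by connectedness of the curve graph, and this set is dense.

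\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $\phi$ be continuous, equivariant and nonconstant. By the preceding
observation, Proposition~\ref{prop:separate} applies to $\phi$. If
$\phi(x)=\phi(y)$, then $\phi(\gamma x)=\phi(\gamma y)$ for all $\gamma\in\Gamma$,
and hence $x=y$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:nc} and Corollary~\ref{cor:intermediate}}

\subsection{Displacing the limit}

The arc $I_e$ has an infinite pointwise stabilizer, so convergence to $I_e$ does
not by itself remove all nontrivial Fourier coefficients. We first deal with the
elements outside this stabilizer.

\begin{lemma}\label{lem:displace}
Let $e=(a,b)$ be an edge, let $U=T_a^pT_b^q$ with $p,q$ positive and distinct, and
let $L\subset X_e^+$ be compact. If $t\in G$ does not fix both $a$ and $b$, then
$tU^kL\cap U^kL=\varnothing$ for all large $|k|$.
\end{lemma}

\begin{proof}
By \eqref{eq:limit}, the sets $U^kL$ accumulate only on a compact set
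$J\subset I_e\setminus\{a,b\}$. Every point of $J$ has support $a\cup b$. If
$t\{a,b\}\neq\{a,b\}$, then $tJ\cap J=\varnothing$ and the conclusion follows.
Otherwise $t$ exchanges $a$ and $b$, and
\[
U^{-k}tU^k=t\,\bigl(T_a^{p-q}T_b^{q-p}\bigr)^k.
\]
By \eqref{eq:limit} again, the images of $L$ under these elements accumulate only
on $tI_e=I_e$, which is disjoint from $L$.
\end{proof}

\begin{proposition}\label{prop:sequence}
Let $f\in\rC(X)$ be nonconstant. There are elements $\sigma_k\in\Gamma$ converging
pointwise to a map $\Theta:X\to X$, and closed sets $X_k\subset X$, with the
following properties.
\begin{enumerate}[\rm (i)]
\item Every point of $X$ lies in $X_k$ for all large $k$.
\item For every $t\in G\setminus\{1\}$, one has
$t\sigma_kX_k\cap\sigma_kX_k=\varnothing$ for all large $k$.
\item The functions $f\circ\Theta\circ\gamma$, $\gamma\in\Gamma$, separate the
points of $X$.
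\end{enumerate}
\end{proposition}

\begin{proof}
Choose an edge $e=(a,b)$ such that $f$ is not constant on $I_e$, and write $g=g_e$.
Let $K<G$ be the subgroup fixing each of $a,b,g^{-1}a,g^{-1}b$. Since
$Z_e\cap g^{-1}Z_e=\varnothing$, the group $K$ is finite by (F1). By the last
assertion of Lemma~\ref{lem:local}, there is a nonempty open set $O$ such that
$tO\cap O=\varnothing$ for all $t\in K\setminus\{1\}$. Applying the first assertion
of that lemma to the points $a,b$ gives an edge $e'=(a',b')$ linked to $e$, with
\[
I_{e'}\subset O\cap X_e^+.
\]

Apply Lemma~\ref{lem:sweep} to the edge $e$, the points $a',b'$, and the function
$f$. We get $s\neq1$ such that $f\circ\Phi_{e,s}$, which is continuous on
$X\setminus Z_e$, is not constant on $I_{e'}$. Apply the lemma again to the edge
$e'$, the points $a,b$, and the function $f\circ\Phi_{e,s}$. We get $s'$ such that,
with
\[
\Theta=\Phi_{e,s}\circ\Phi_{e',s'},
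\]
the function $f\circ\Theta$ is not constant on $I_e$. This function is continuous
on the neighborhood $X\setminus Z_{e'}$ of $I_e$, so
Proposition~\ref{prop:separate} gives (iii).

Let $L\subset O\cap X_e^+$ be a compact neighborhood of $I_{e'}$, and put
\[
\sigma_k=\gamma_k^{e,s}\gamma_k^{e',s'},\qquad X_k=(\gamma_k^{e',s'})^{-1}L.
\]
By Lemma~\ref{lem:collapse}, $\gamma_k^{e',s'}x$ converges to a point of $I_{e'}$
for every $x\in X$, and $\gamma_k^{e,s}$ converges uniformly on $L$. This proves
(i) and the pointwise convergence $\sigma_k\to\Theta$.

It remains to prove (ii). With $U$ as in \eqref{eq:gamma} for the pair $(e,s)$, we
have
\[
\sigma_kX_k=U^kgU^{-k}L.
\]
Let $L_1\subset X_e^+$ be a compact neighborhood of $gI_e$. Then
$gU^{-k}L\subset L_1$ for large $k$. If $t$ does not fix both $a$ and $b$, apply
Lemma~\ref{lem:displace} to $L_1$.

Now let $t\neq1$ fix $a$ and $b$, and put $t'=g^{-1}tg$. Since $t$ commutes with
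$U$,
\[
t\sigma_kX_k\cap\sigma_kX_k=U^kg\,\bigl(t'U^{-k}L\cap U^{-k}L\bigr).
\]
If $t'$ does not fix both $a$ and $b$, this set is empty for large $k$ by
Lemma~\ref{lem:displace}. Otherwise $t'$ belongs to $K\setminus\{1\}$ and commutes
with $U$. The set in parentheses is then $U^{-k}(t'L\cap L)$, which is empty
because $L\subset O$.
\end{proof}

\subsection{Borel slices}

Put $\mathcal A=\rC(X)\rtimes_rG$ and let $\mathcal A$ act in its universal
representation. By the spectral theorem, the representation of $\rC(X)$ extends to
the bounded Borel functions on $X$. We use the same letter for such a function and
for the corresponding operator. Bounded pointwise convergent sequences of functions
converge strongly, and $u_t^*\phi u_t=\phi\circ t$ for all $t\in G$.

\begin{lemma}\label{lem:slice}
Let $\sigma_k\in G$ converge pointwise to $\Theta$, and let $X_k$ be closed sets
satisfying {\rm (i)} and {\rm (ii)} of Proposition~\ref{prop:sequence}. Then, for
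every $d\in\mathcal A$,
\[
u_{\sigma_k}^*du_{\sigma_k}\longrightarrow\rE(d)\circ\Theta
\]
in the weak operator topology.
\end{lemma}

\begin{proof}
Both sides are linear and contractive in $d$, so we may assume that $d=fu_t$ with
$f\in\rC(X)$ and $t\in G$. If $t=1$, the left side is $f\circ\sigma_k$, which
converges strongly to $f\circ\Theta$. Let $t\neq1$ and put $P_k=1_{X_k}$. By (ii),
for large $k$,
\[
P_k\,u_{\sigma_k}^*fu_tu_{\sigma_k}\,P_k
=u_{\sigma_k}^*\,1_{\sigma_kX_k}\,f\,1_{t\sigma_kX_k}\,u_tu_{\sigma_k}=0.
\]
By (i), $P_k\to1$ strongly. Hence the bounded sequence
$u_{\sigma_k}^*fu_tu_{\sigma_k}$ converges weakly to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Suppose that $f=\rE(d)$ is nonconstant for some $d\in\mathcal D$. Take $\sigma_k$
and $\Theta$ from Proposition~\ref{prop:sequence}, and put $\phi=f\circ\Theta$.
This is a bounded Borel function. The elements $u_{\sigma_k}^*du_{\sigma_k}$ lie in
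$\mathcal D$, so $\phi\in\mathcal D''$ by Lemma~\ref{lem:slice}. By invariance,
$\phi\circ\gamma\in\mathcal D''$ for all $\gamma\in\Gamma$.

The Borel sets $B\subset X$ with $1_B\in\mathcal D''$ form a $\sigma$-algebra. Each
$\phi\circ\gamma$ is measurable with respect to it, because $\mathcal D''$ contains
the spectral projections of its normal elements. The Borel map
\[
X\longrightarrow\C^\Gamma,\qquad x\longmapsto(\phi(\gamma x))_{\gamma\in\Gamma},
\]
is injective by Proposition~\ref{prop:sequence}(iii). By the Lusin--Souslin theorem
\cite[Corollary~15.2]{Ke95}, it is a Borel isomorphism onto its image. The above
$\sigma$-algebra therefore contains all Borel sets, and so
$\rC(X)\subset\mathcal D''$.

Every bounded functional on $\mathcal A$ is normal in the universal representation.
The Hahn--Banach theorem thus gives $\mathcal D''\cap\mathcal A=\mathcal D$. Hence
$\rC(X)\subset\mathcal D$.
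\end{proof}

\subsection{Intermediate subalgebras}

\begin{proof}[Proof of Corollary~\ref{cor:intermediate}]
The two projections $X\times X\to X$ induce two $*$-homomorphisms
$\rC(X)\rtimes_r\Gamma\to\rC(X\times X)\rtimes_r\Gamma$. An element of a reduced
crossed product is determined by its Fourier coefficients, so $\mathcal F_\Gamma$
is the set on which these homomorphisms agree. It is therefore a $\rC^*$-algebra.
It contains $\rC^*_\lambda(\Gamma)$ and does not contain $\rC(X)$.

Let $\rC^*_\lambda(\Gamma)\subset\mathcal D\subsetneq\rC(X)\rtimes_r\Gamma$ be a
$\rC^*$-algebra, viewed inside $\rC(X)\rtimes_rG$. It cannot contain $\rC(X)$, so
$\rE(\mathcal D)=\C1$ by Theorem~\ref{thm:nc}. Since
$\mathcal Du_\gamma^*=\mathcal D$ for all $\gamma\in\Gamma$, we get
$\mathcal D\subset\mathcal F_\Gamma$. This proves (i).

Suppose that $\Gamma$ has (AP). By \cite[Proposition~3.4]{Su17a}, an element of a
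reduced crossed product by $\Gamma$ whose Fourier coefficients lie in a closed
subspace $V$ belongs to the closed span of the sets $Vu_\gamma$. Taking $V=\C1$
gives $\mathcal F_\Gamma=\rC^*_\lambda(\Gamma)$, and (ii) follows.
\end{proof}

\section{Applications and limits of the theorems}

\subsection{Compactifications of Teichm\"uller space}

\begin{corollary}\label{cor:compactification}
Let $\Gamma<G$ satisfy {\rm (N)}, and let $Y$ be a $\Gamma$-equivariant Hausdorff
compactification of the Teichm\"uller space $\mathcal T$ of $S$. Suppose that the
identity of $\mathcal T$ extends to a continuous map from Thurston's
compactification $\mathcal T\cup X$ to $Y$. Then either this map is a
homeomorphism, or $Y$ is the one-point compactification.
\end{corollary}

\begin{proof}
The extension is equivariant because $\mathcal T$ is dense. Like any map of
compactifications, it sends $X$ onto $Y\setminus\mathcal T$. Apply
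Theorem~\ref{thm:prime} to its restriction to $X$.
\end{proof}

\subsection{Maximal reduced group $\rC^*$-algebras}

Property (AP) holds for finite groups, free groups and surface groups. It passes to
subgroups and is stable under extensions \cite{HK94}.

\begin{example}
Suppose that $\mathsf g\leq2$. The mapping class group of the once-punctured torus
is virtually free. That of the closed surface of genus two is a central extension
of the mapping class group of the six-punctured sphere. By the Birman exact
sequence, $\Mod(S)$ is then an iterated extension of finite, free and surface
groups \cite{FM12}, so it has (AP). A torsion-free normal subgroup of finite index
embeds in $G$, so $G$ has (AP) too. Thus $\rC^*_\lambda(\Gamma)$ is a maximal
$\rC^*$-subalgebra of $\rC(X)\rtimes_r\Gamma$ for every $\Gamma$ satisfying (N).
\end{example}

\begin{example}
Let $S$ be the torus with $r\geq2$ punctures. Pushing one puncture defines a free
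normal subgroup $\mathbb F_r$ of the pure mapping class group. We obtain a prime
action $\mathbb F_r\curvearrowright\mathbb S^{2r-1}$, and no $\rC^*$-algebra lies
strictly between $\rC^*_\lambda(\mathbb F_r)$ and
$\rC(\mathbb S^{2r-1})\rtimes_r\mathbb F_r$. The same conclusions hold for the
fundamental group of a closed surface of genus $\mathsf g\geq2$, acting by
point-pushing on $\mathbb S^{6\mathsf g-5}$.
\end{example}

\subsection{Two statements that fail}

\begin{remark}
The hypothesis $\xi\geq2$ is necessary. For the once-punctured torus,
$G=\operatorname{PSL}_2(\Z)$ and $X=\mathbb P^1(\R)$. The commutator subgroup
$\Gamma$ of $G$ has finite index and uniformizes a once-punctured torus. Take a
simple closed geodesic on this torus, and identify the two endpoints of each of its
lifts. This gives a closed $\Gamma$-invariant equivalence relation on $X$ that is
neither equality nor the full relation. Compare \cite{Sp81}.
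\end{remark}

\begin{remark}\label{rem:measurable}
Theorem~\ref{thm:prime} has no measurable analogue. Let $S$ be closed of genus at
least three. The action $G\curvearrowright X$ is amenable for the Thurston measure
class \cite{Ki08}. If the Torelli group acted ergodically, the quotient
$\operatorname{Sp}_{2\mathsf g}(\Z)$ would be amenable. Its space of ergodic
components is therefore a measurable $G$-factor of $X$ that is neither a point nor
$X$ itself.
\end{remark}

\end{document}
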